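# Critical mass ratio for stripe formation and modulational instability of a Gaussian-pumped polariton condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations show that a polariton condensate under a Gaussian pump breaks into stripes when the ratio of its effective masses exceeds a critical value. The transition was explained by comparing the pump width with the most unstable wavelength of the uniform system. Here we treat the finite pump analytically. Close to the threshold $P_1$ of an infinitely elongated spot, and in an explicit range of interaction strengths, we prove a stripe theorem for the full condensate-reservoir equations. Above a mass ratio of order $(P/P_1-1)^{-2}$, every symmetric stationary state near threshold has at least two density maxima along the heavy axis. Within the envelope equation this is the exact scaling of the critical ratio, whereas the wavelength estimate stays finite as $P\to P_1$. The mechanism is an inflow caused by transverse gain guiding. It operates even without interactions, when the homogeneous condensate is stable at every pump power. For a pump of large width $\sigma$, we prove that every smooth symmetric condensate has at least of order $\sigma^2\sqrt{m_xm_y}$ unstable modes, under a closed-form condition that accounts for the outflow.

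## I. Introduction

Exciton-polariton condensates are sustained by a balance of gain and loss [1,2]. Under nonresonant pumping the gain comes from an excitonic reservoir, whose depletion can make a homogeneous condensate modulationally unstable [3,4]. A small pump spot suppresses this instability, while larger spots produce breathing, self-rotation and fragmentation [5–8]. For Gaussian spots, analytical results are available for the outflowing steady state [9], the linear threshold [10] and the amplitude equation at onset [11]. Self-trapped states with converging currents have been studied with a Gaussian ansatz and numerically [12].

The polariton mass can be controlled electrically [13]. Ghosh, Halder, Das and Majumder [14] recently found in simulations that a Gaussian-pumped condensate develops stripes along the heavy axis above a critical ratio $m_y/m_x$. They showed that the homogeneous instability window does not depend on this ratio, and they located the transition where the pump width becomes comparable to the most unstable wavelength. This estimate neglects the currents that flow in any finite condensate. It has not been established analytically that a critical ratio exists, or what determines it.

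In this work we answer both questions near threshold. We prove that a sufficiently large mass ratio excludes a single-humped condensate, and we obtain the scaling of the critical ratio with pump power. We find that transverse confinement changes the criterion for pattern formation, which can hold outside the homogeneous window. We also derive a rigorous instability criterion and a growth-rate bound for wide spots.

Section II introduces the model, and Sec. III treats the homogeneous condensate with a flow. Section IV proves that stripes are forced at large mass ratio. Section V develops a method for detecting unstable modes and derives the critical ratio. Section VI treats wide pumps, and Sec. VII concludes.

## II. Formalism

We use the same model as Ref. [14], the open-dissipative Gross-Pitaevskii equation coupled to a reservoir [3]:

$$i\hbar\partial_t\psi_c=\Big[-\frac{\hbar^2\partial_x^2}{2m_x}-\frac{\hbar^2\partial_y^2}{2m_y}+g_c|\psi_c|^2+g_rn_r+\frac{i\hbar}{2}(Rn_r-\gamma_c)\Big]\psi_c, \tag{1}$$

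$$\partial_tn_r=Pe^{-(x^2+y^2)/\sigma^2}-(\gamma_r+R|\psi_c|^2)n_r. \tag{2}$$

Here $g_c,g_r\ge0$ are interaction constants, $\gamma_c,\gamma_r$ are decay rates, and $R$ is the stimulated scattering rate. We measure time in units of $2/\gamma_c$ and each coordinate in its own unit $\ell_j=\sqrt{\hbar/(m_j\gamma_c)}$. We set $N=Rn_r/\gamma_c$ and $u=\sqrt{R/\gamma_r}\,\psi_c$. After removing a constant frequency,

$$\partial_tu=i\Delta u+(1-i\alpha)(N-1)u-i\beta|u|^2u,\qquad \partial_tN=\epsilon\,[p-(1+|u|^2)N], \tag{3}$$

where

$$\alpha=\frac{2g_r}{\hbar R},\quad \beta=\frac{2g_c\gamma_r}{\hbar R\gamma_c},\quad \epsilon=\frac{2\gamma_r}{\gamma_c},\quad p=\frac{P}{P_{\rm th}}e^{-x^2/s_x^2-y^2/s_y^2}.$$

The homogeneous threshold is $P_{\rm th}=\gamma_c\gamma_r/R$, and $s_j=\sigma/\ell_j$. We write $\delta=\alpha-\beta$ and $m=m_y/m_x$. The mass ratio enters only through $s_y=s_x\sqrt m$, so mass anisotropy is exactly equivalent to an elliptical pump. The material parameters of Ref. [14] give $\alpha=0.9116$, $\beta=0.0228$ and $\epsilon=0.1$.

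A stationary state is a nonzero solution $u(x,y)e^{-i\omega t}$ with $u\in H^2(\mathbb R^2)$ and $N=p/(1+|u|^2)$.

A second scaling will be useful. Put $\mu=P/P_{\rm th}-1$, $u=\sqrt\mu\,U$, $N=1+\mu G$ and $\rho=|U|^2$. Measuring time in units of $1/\mu$ and length in units of $1/\sqrt\mu$ gives

$$\partial_tU=i\Delta U+(1-i\alpha)GU-i\beta\rho U,\qquad \mu\,\partial_tG=\epsilon\,[g-\rho-(1+\mu\rho)G], \tag{4}$$

$$g=\frac{(1+\mu)e^{-\mu z^2}-1}{\mu},\qquad \mathbf z=(h_xx,h_yy),\qquad h_j=\frac1{\mu s_j}. \tag{5}$$

The scaled frequency is denoted by $\nu$. At $\mu=0$, Eq. (4) is a complex Ginzburg-Landau equation with $G=g-\rho$ and $g=1-z^2$. We will use it in dimensions $d=1$ and $d=2$.

For a sequence of bounded stationary states with $h_j\to0$ and bounded $\nu$, a *local limit* at $\mathbf z$ is a subsequential limit of translates centered at points whose slow coordinate tends to $\mathbf z$. Such limits exist by elliptic regularity, and they solve Eq. (4) with $g$ frozen. Below, $C$ and $c$ are positive constants that do not change along a sequence.

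## III. Effects of a flow on a homogeneous condensate

We first identify the states that can occur locally in a smooth condensate.

**Lemma 1.** *For constant $g$, a stationary solution of Eq. (4) with constant density $\rho>0$ is a plane wave, with $\rho=g$ and wave vector $\mathbf K$ satisfying $K^2=\nu-\beta g$.*

*Proof.* The phase obeys $\Delta\theta=G$ and $|\nabla\theta|^2=\nu-\alpha G-\beta\rho$, and both right-hand sides are constant. Since $\nabla\theta$ is bounded, the divergence theorem on large balls gives $G=0$. A harmonic function with bounded gradient is linear. ∎

Perturbations $e^{\lambda t+i\mathbf k\cdot\mathbf r}$ of this plane wave obey $\mathcal D=0$, where

$$\mathcal D=\Lambda^2+k^4+2\beta\rho k^2+2\chi\rho(\Lambda-\alpha k^2),\qquad \Lambda=\lambda+2i\mathbf K\cdot\mathbf k, \tag{6}$$

and $\chi=\epsilon/[\mu\lambda+\epsilon(1+\mu\rho)]$. For $K=0$ this gives the known window $1<P/P_{\rm th}<\alpha/\beta$ [4,14]. At $\mu=0$ it factorizes as

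$$\mathcal D=\prod_\pm\big[\Lambda-\rho F_\pm(k^2/\rho)\big],\qquad F_\pm(s)=-1\pm\sqrt{1+2\delta s-s^2}. \tag{7}$$

The largest homogeneous growth rate is then $\rho(\sqrt{1+\delta^2}-1)$ for $\delta>0$.

## IV. Effects of mass anisotropy under a pump of fixed width

We now fix $\sigma$ and $m_x$ and increase $m_y$. Let $P_1=p_1P_{\rm th}$ and $\omega_1$ be the threshold and frequency of the fundamental mode for $m=\infty$. With $f=e^{-x^2/s_x^2}$, define

$$H=i\partial_x^2+(1-i\alpha)(p_1f-1)+i\omega_1 .$$

We use the following property, which is verified below for large $s_x$.

**(H)** Zero is an algebraically simple eigenvalue of $H$, and $ik^2$ is not an eigenvalue for any real $k\ne0$.

Normalize the zero mode by $\int\phi^2dx=1$, and define real numbers $r_j,\alpha_j$ by

$$c_1=(1-i\alpha)p_1\!\int\! f\phi^2dx=r_1(1-i\alpha_1),\qquad c_3=\!\int[(1-i\alpha)p_1f+i\beta]\,|\phi|^2\phi^2dx=r_3(1-i\alpha_3). \tag{8}$$

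Such complex overlap integrals are familiar from gain-guided lasers [15] and from the amplitude equation of Ref. [11].

For large $s_x$, put $x=\sqrt{s_x}X$. The function $s_x(1-f)$ tends to $X^2$ locally uniformly and is uniformly large at large $|X|$. The transverse operator therefore converges in the norm-resolvent sense to $i\partial_X^2-(1-i\alpha)X^2$. This oscillator [10,16] has simple eigenvalues $-i\zeta(2n+1)$ and ground state $e^{-\zeta X^2/2}$, where

$$\zeta=\frac{1-i\kappa}{\sqrt{2\kappa}},\qquad \kappa=\alpha+\sqrt{1+\alpha^2}.$$

Hence $p_1-1\simeq\sqrt{\kappa/2}/s_x$ and $\omega_1=O(1/s_x)$. An eigenvalue $ik^2$ of $H$ with eigenfunction $v$ satisfies $\omega_1-k^2=\|v'\|^2/\|v\|^2>0$. It thus lies in a bounded part of the scaled spectrum, where the convergence excludes it for $k\neq0$. This proves (H) for large $s_x$.

The integral $\int|\phi|^2\phi^2$ has the limiting phase of $[\zeta/(\zeta+\mathrm{Re}\,\zeta)]^{1/2}$, which is $-\theta_g$. We obtain

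$$r_1\to1,\qquad \alpha_1\to\alpha,\qquad \alpha_3\to\tan(\arctan\delta+\theta_g),\qquad \theta_g=\frac12\arctan\frac{\kappa}{2+\kappa^2}. \tag{9}$$

Since $\kappa/(2+\kappa^2)<1/\kappa$ and $\kappa>\alpha$, we have $\arctan\alpha+2\theta_g<\pi/2$. In particular $r_3>0$.

Let $\mu_1=P/P_1-1$. The net gain is positive for $|y|\lesssim y_p=s_y\sqrt{\mu_1}$. For small $\mu_1$, the standard multiple-scale expansion $u\simeq A(y,t)\phi(x)e^{-i\omega_1t}$ gives the envelope equation

$$\partial_tA=iA''+(1-i\alpha_1)(1-Y^2)A-(1-i\alpha_3)|A|^2A,\qquad Y=hy,\quad h=\frac{1}{s_x\mu_1\sqrt{r_1m}}. \tag{10}$$

Here $t$, $y$ and $|A|^2$ are measured in units of $1/(r_1\mu_1)$, $1/\sqrt{r_1\mu_1}$ and $r_1\mu_1/r_3$. Equation (10) is Eq. (4) with $d=1$, $\mu=0$, $\alpha\to\alpha_1$ and $\beta\to-b$, where $b=\alpha_3-\alpha_1$. The next theorem does not assume this expansion, since its proof derives the stationary part.

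We call a state *single-humped* if it is even in $y$ and its line density $\int|u|^2dx$ is nonincreasing for $y\ge0$. Any other even state has at least two maxima along $y$.

**Theorem 1.** *Fix $\alpha,\beta,s_x$. Assume (H), $r_1,r_3>0$ and $\alpha_3>\max(0,\alpha_1)$.*

*(a) Suppose also that $\alpha_3\le4\alpha_1/3$. There is $\eta>0$ such that, for*

$$0<\mu_1<\eta,\qquad \frac{m_y}{m_x}>\frac{1}{\eta\mu_1^2},$$

*no stationary state of Eq. (3) with $\sup|u|^2<\eta$ and $|\omega-\omega_1|<\eta$ is single-humped.*

*(b) Without this extra condition, consider any sequence of single-humped states with $\mu_1\to0^+$, $\sup|u|^2\to0$, $\omega\to\omega_1$ and $m\mu_1^2\to\infty$. These states collapse to a filament whose half-width is $o(y_p)$.*

*Proof.* Take a sequence as in (b), passing to subsequences as needed. We show that it collapses, and then that it cannot exist under the condition in (a).

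*Step 1: reduction to one dimension.* Let $M=\max(\mu_1,\sup|u|^2,|\omega-\omega_1|)$. The stationary equation has the form

$$(H+i\partial_y^2)u=\mathcal Fu,\qquad |\mathcal F|\le C(M+y^2/s_y^2).$$

Set $A=\int\phi u\,dx$, $w=u-A\phi$ and $n(y)=\|u(\cdot,y)\|$, with norms in $L^2(dx)$. Since $\int\phi Hu\,dx=0$, we have $|A''|\le CMn$ for $|y|\le3y_p$. As $n$ is nonincreasing and $M^{-1/2}\le y_p$, Taylor's formula on $[y,y+M^{-1/2}]$ gives

$$|A'(y)|\le C\sqrt M\,n(y),\qquad 0\le y\le2y_p. \tag{11}$$

On the spectral subspace complementary to $\phi$, property (H) makes $(H-ik^2)^{-1}$ analytic in a strip around the real $k$ axis, where it is $O(k^{-2})$. Its Fourier transform is therefore bounded by $Ce^{-c|y|}$. It follows that

$$\|w(y)\|\le CM\bar n(y),\qquad \bar n(y)=\max_t e^{-c|y-t|/2}n(t),\qquad 0\le y\le2y_p. \tag{12}$$

The maximum is attained at some $t\in[0,y]$, and the triangle inequality gives $\bar n(t)=n(t)$. For $t\le y'\le\min(y,t+1)$, Eqs. (11) and (12) imply $n(y')\ge(1-C\sqrt M)n(t)$. If $y\ge t+1$, the point $t+1$ would give a larger value in the maximum. Hence $y<t+1$ and $\bar n(y)\le2n(y)$.

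On $0\le y\le2y_p$ we therefore have $A\neq0$ and

$$\|w\|\le CM|A|,\qquad n=\|\phi\||A|\,[1+O(M)],\qquad |A'/A|\le C\sqrt M.$$

Expanding $N$ and projecting on $\phi$ gives

$$iA''+\big[i(\omega-\omega_1)+c_1(\mu_1-y^2/s_y^2)-c_3|A|^2+O(M^2)\big]A=0. \tag{13}$$

Every limit of $|A|$ taken below is thus nonincreasing. Elliptic regularity also gives $\sup|u|\le Cn(0)\le C|A(0)|$.

*Step 2: $M=O(\mu_1)$.* Otherwise, measure $y$ in units of $M^{-1/2}$. Then $A/A(0)$ converges to a solution of

$$iB''+i\hat\nu B-\hat\rho\,c_3|B|^2B=0,\qquad B(0)=1,\quad B'(0)=0,$$

where $\hat\rho\ge0$ and $\hat\nu$ do not both vanish. If $\hat\rho=0$, then $B$ is a cosine or a hyperbolic cosine, which contradicts monotonicity.

If $\hat\rho>0$, the current $J=\mathrm{Im}(\bar BB')$ satisfies $J(0)=0$, $J'=-\hat\rho r_3|B|^4$ and $|J|\le C|B|^2$. Boundedness of $J$ forces $B\to0$, and hence $J\to0$ at infinity. This is impossible because $J$ decreases strictly from zero.

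*Step 3: collapse.* We now use the units of Eq. (10), in which $A$, $A'/A$ and the frequency shift $\nu$ are bounded. Write $a=|A|$, $\rho=a^2$ and $K=\mathrm{Im}(A'/A)$. Local limits obey

$$a''=(K^2-\nu+\alpha_1g-\alpha_3\rho)a,\qquad (\rho K)'=(g-\rho)\rho, \tag{14}$$

with constant $g=1-Y^2$.

Consider the limit centered at $y=0$. It is nonzero, because otherwise $A/A(0)$ would tend to the unbounded function $\cos ky$ with $k^2=\nu-\alpha_1-i$. Its density decreases to a value $\rho_\infty$. Lemma 1, applied to translates toward infinity, gives $\rho_\infty=0$ or $1$.

Suppose $\rho_\infty=1$ and $\rho\not\equiv1$. Then $\rho\ge1$, and Eq. (14) gives $K\to K_\infty<0$. Linearizing about $(a,a',K)=(1,0,K_\infty)$ yields exponents $\xi$ satisfying

$$\xi^3+(2\alpha_3+4K_\infty^2)\xi+4K_\infty=0. \tag{15}$$

The left side is strictly increasing in real $\xi$, so there is one positive root and a complex pair with negative real part. The solution lies on the stable manifold, which is a focus. Thus $a-1$ changes sign, contradicting $\rho\ge1$.

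Suppose next that $\rho\equiv1$. Evenness gives $K=0$, so $\nu=-b$. A plane wave at $Y>0$ would have $K^2=\nu+bg=-bY^2<0$ by Lemma 1, so none exists. By Helly's theorem the density, viewed as a function of $Y$, converges to a monotone function. At its continuity points the local limits have constant density, so they vanish.

The point where $\rho=1/2$ therefore has $Y\to0$ and $y\to\infty$. The local limit there has $g=1$ and $0<\rho\le1$. It joins $\rho=1$, $K=0$ at $-\infty$ to $\rho=0$ at $+\infty$. By Eq. (14), $\rho K$ is nondecreasing and nonconstant, yet it vanishes at both ends. This is a contradiction.

Hence $\rho_\infty=0$, which proves (b).

*Step 4: the frequency of the filament.* For the central limit, the second equation in (14) and the boundedness of $K$ give exponential decay and $\int\rho^2=\int\rho\equiv I$. All integrals here run over $y>0$. Multiplying the first equation by $a$ gives

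$$\int a'^2+\int K^2\rho=(\nu-\alpha_1+\alpha_3)I.$$

Multiplying it instead by $2a'$ and integrating from $y$ to infinity gives

$$a'^2=(\alpha_1-\nu)\rho-\tfrac12\alpha_3\rho^2+\int_y^\infty K^2|\rho'|.$$

We integrate the second identity and compare it with the first. Since $K\not\equiv0$,

$$\nu>\alpha_1-\tfrac34\alpha_3. \tag{16}$$

Under the condition in (a), therefore, $\nu>0$.

*Step 5: the edge of the gain region.* For $1/2\le Y\le3/2$ the density tends to zero. Local limits normalized to one at their center solve

$$B''+k^2B=0,\qquad k^2=\nu-(\alpha_1+i)g,$$

and have nonincreasing modulus on the whole line.

If $g\ne0$, this forces $B=e^{iky}$ with $\mathrm{Im}\,k>0$. Then $\mathrm{Re}\,k$ is nonzero and has the sign of $-g$. If $g=0$, then $|B|$ is periodic and hence constant, so $B=e^{\pm i\sqrt\nu y}$.

It follows that $K<0$ at $Y=1/2$ and $K>0$ at $Y=3/2$ for late members of the sequence. Thus $K$ vanishes somewhere in between. The normalized limit at that point has zero current, which we have just excluded for every $g$. This proves (a). ∎

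The proof shows how the stripes arise. When $b>0$, the frequency of the gain-guided mode falls as its density rises, so the center of the spot draws an inflow along $y$. The two inflows meet in a sink [17], and Eq. (15) forces density oscillations around it. The transverse profile remains close to $\phi$.

For large $s_x$, Eq. (9) turns the condition $\alpha_3>\alpha_1$ into

$$\beta<\frac{(1+\alpha^2)\tan\theta_g}{1+\alpha\tan\theta_g}. \tag{17}$$

The material parameters of Ref. [14] satisfy this, since the right side equals $0.249$. They also give $\alpha_3\to1.211$ and $4\alpha_1/3\to1.215$, so part (a) applies to them for sufficiently wide spots. For large $\alpha$ one finds $\alpha_3\to4\alpha/3-1/(36\alpha)+\dots$ at $\beta=0$. Part (a) then covers the whole range (17), which is approximately $0\le\beta<\alpha/5$.

## V. Unstable modes and the critical mass ratio

To treat the filaments of Theorem 1(b) and wide spots, we need actual eigenvalues of the finite condensate. Local growth is insufficient, because the flow can carry perturbations away [18]. We use a determinant argument, related to Sjöstrand's method of detecting resonances through singularities of a phase-space integral [19].

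Linearize Eq. (4) and eliminate the reservoir through $\delta G=-\chi(1+\mu G)\,\delta\rho$. For $\mathrm{Re}\,\lambda>0$ the eigenvalue problem becomes

$$\lambda v=[L_0+V(\lambda)]v,\qquad L_0=\mathrm{diag}(T,\bar T),\qquad T=i\Delta+i\nu-(1-i\alpha)g_-,$$

where $g_\pm=\max(\pm g,0)$. The matrix potential $V$ is holomorphic in $\lambda$ and satisfies $|V|\le Cq^2$, with $q^2=g_++\rho$. Define

$$\mathcal B(\lambda)=q^{-1}V(\lambda-L_0)^{-1}q.$$

For a plane wave or the empty state, let $\hat{\mathcal B}$ be the $2\times2$ symbol of $\mathcal B$. Let $\mathcal D$ and $\mathcal D_0$ be the determinants of the symbols of $\lambda-L_0-V$ and $\lambda-L_0$. For a plane wave, $\mathcal D$ is Eq. (6).

**Lemma 2.** *Consider stationary states of Eq. (4) in dimension $d\le2$, with $h_j\to0$, uniformly bounded density, and convergent $\mu,\beta,\nu$. Suppose that at almost every $\mathbf z$ with $g>0$ the local limits are either all zero or all plane waves. For large $\mathrm{Re}\,\lambda$, set*

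$$\Phi(\lambda)=\int_{g>0}d^dz\int\frac{d^dk}{(2\pi)^d}\Big[\ln\frac{\mathcal D}{\mathcal D_0}+\mathrm{tr}\,\hat{\mathcal B}\Big]. \tag{18}$$

*If $\Phi$ has no holomorphic continuation to the half-plane $\mathrm{Re}\,\lambda>\lambda_0>0$, then the states eventually have at least $c\,\mathcal S$ eigenvalues in that half-plane, where $\mathcal S=\prod_jh_j^{-1}$.*

*Proof.* The real and imaginary parts of the quadratic form of $\lambda-T$ show that $(\lambda-T)^{-1}$ maps $H^{-1}$ to $H^1$, uniformly on compact subsets of $\mathrm{Re}\,\lambda>0$. The Kato-Seiler-Simon inequality [20] bounds the Schatten 4-norm of $q(1-\Delta)^{-1/2}$ by $C\|q\|_{L^4}$. Hence $\|\mathcal B\|_{\rm HS}^2\le C\int q^4$.

A stationary state has $\int G\rho=0$, and $G\rho=0$ in every local limit. Therefore

$$\int_{g<0}\frac{(g_-+\rho)\rho}{1+\mu\rho}=\int_{g>0}G\rho=o(\mathcal S).$$

Thus $\|\mathcal B\|_{\rm HS}^2\le C\mathcal S$, and discarding the region $g<0$ changes $\mathcal B$ by $o(\sqrt{\mathcal S})$ in this norm. The regularized determinant $D=\det_2(1-\mathcal B)$ is holomorphic, its zeros are the eigenvalues, and [20]

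$$\ln|D|\le\tfrac12\|\mathcal B\|_{\rm HS}^2\le C\mathcal S. \tag{19}$$

For large $\mathrm{Re}\,\lambda$ we have $\|\mathcal B\|<1/2$ and $\ln D=-\sum_{j\ge2}\mathrm{Tr}\,\mathcal B^j/j$. Write each trace as an integral, over cube positions, of the trace restricted to a unit cube. Along a local limit the resolvents and their adjoints converge strongly. After restriction to the cube they converge in Hilbert-Schmidt norm, by interior elliptic regularity.

Each restricted trace is therefore bounded and tends to $(2\pi)^{-d}\int\mathrm{tr}\,\hat{\mathcal B}^j\,d^dk$. This value is independent of the phase and direction of the plane wave, and Lemma 1 fixes its density and $|\mathbf K|$. Dominated convergence in $\mathbf z$ and $j$ gives $\mathcal S^{-1}\ln D\to\Phi$.

The functions $\mathcal S^{-1}\ln|D|$ are subharmonic. By Eq. (19) they are locally bounded above, and they do not tend to $-\infty$ everywhere. A subsequence therefore converges in $L^1_{\rm loc}$ to a subharmonic function (Ref. [21], Theorem 4.1.9). Their Laplacians are $2\pi/\mathcal S$ times the counting measures of the zeros.

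If a subsequence had $o(\mathcal S)$ zeros in $\mathrm{Re}\,\lambda>\lambda_0$, the limit would be harmonic there. It would then be the real part of a holomorphic continuation of $\Phi$, contrary to the assumption. ∎

Let $\doteq$ denote equality up to a function holomorphic in $\mathrm{Re}\,\lambda>0$. At $\mu=0$, the terms involving $\mathcal D_0$ and $\hat{\mathcal B}$ give such functions after $d+1$ derivatives. Hence

$$\Phi^{(d+1)}\doteq\int_{|\mathbf z|<1}d^dz\int\frac{d^dk}{(2\pi)^d}\,\partial_\lambda^{d+1}\ln\mathcal D. \tag{20}$$

**Theorem 2.** *If $\alpha_3>\max(0,\alpha_1)$, then for all sufficiently small $h$ every single-humped stationary solution of Eq. (10) is linearly unstable.*

*Proof.* Take a sequence of such solutions with $h\to0$. Equation (11) and Steps 2 and 3 apply directly to Eq. (10). They show that the density and frequency are bounded and that all local limits at $Y\ne0$ vanish.

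Then $\mathcal D$ is the product of $\lambda-i\nu-(1-i\alpha_1)(1-Y^2)+ik^2$ and the same expression with $i\to-i$ at fixed $\lambda$. Extending the $Y$ integral in Eq. (20) to the whole line adds a function holomorphic in $\mathrm{Re}\,\lambda>0$. Evaluating the integrals gives

$$\Phi''\doteq-\frac{1}{2\sqrt{\alpha_1+i}\,[\lambda-1+i(\alpha_1-\nu)]}+(i\to-i).$$

Both poles have real part $1$. They cannot cancel, because both residues have negative real part. Lemma 2 completes the proof. ∎

Stable single-humped solutions do exist at larger $h$. The linear part of Eq. (10) has growth rates $1-(2n+1)h/h_0$, where $h_0=\sqrt{2/\kappa_1}$ and $\kappa_1=\alpha_1+\sqrt{1+\alpha_1^2}$. Only the Gaussian mode is critical at $h_0$.

The cubic Stuart-Landau coefficient of this mode has phase $-\arctan\alpha_3-\theta_g(\alpha_1)$. For large $s_x$ this exceeds $-\pi/2$, by the inequality following Eq. (9). The bifurcation is then supercritical and produces a stable, nearly Gaussian condensate for $h$ slightly below $h_0$.

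Let $h_c$ be the infimum of the values of $h$ that admit a stable single-humped solution. In the range (17) and for large $s_x$, we have shown that $0<h_c<h_0$. The critical mass ratio of the envelope equation is therefore

$$\boxed{\,m_c=\mathcal M\,\frac{\kappa_1}{2r_1}\,\frac{\hbar}{m_x\gamma_c\sigma^2}\Big(\frac P{P_1}-1\Big)^{-2}\,},\qquad 1<\mathcal M=\frac{h_0^2}{h_c^2}<\infty. \tag{21}$$

The number $\mathcal M$ depends only on $\alpha_1$ and $\alpha_3$. In this pump range the isotropic spot is below threshold. Increasing $m_y$ first creates a stable condensate at $m_c/\mathcal M$, and no single-humped condensate is stable beyond $m_c$.

Equation (21) differs from the homogeneous picture in two ways. First, the wavelength rule gives $m_c\sim(\lambda_x^m/\sigma)^2$, where $\lambda_x^m$ is the most unstable wavelength along $x$. This stays finite as $P\to P_1$, because $P_1>P_{\rm th}$, so near threshold the rule fails by an unbounded factor.

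Second, the range (17) extends outside the homogeneous window. For $g_c=g_r=0$ the homogeneous condensate is stable at every pump power. Nevertheless, Eq. (9) gives $\alpha_1\to0$ and $\alpha_3\to\sqrt{10}-3>0$, so the critical mass ratio is finite.

## VI. Modulational instability under a wide pump

Finally, we let both $h_x$ and $h_y$ be small, with an arbitrary ratio, and return to the full two-dimensional Eq. (4). Fix $C>1$. We call a stationary state *$\eta$-smooth* if $U(-\mathbf r)=U(\mathbf r)$ and

$$\rho\le C,\qquad \rho(0)\ge1/C,\qquad |\nu|\le C,\qquad |\nabla\rho|\le\eta.$$

For small $\eta$, such a state has no density pattern on the healing length.

**Theorem 3.** *(a) Fix $\alpha,\beta,\epsilon$ with*

$$0\le\beta<\frac{\delta^3}{1+\delta^2}. \tag{22}$$

*Then the equation*

$$(\delta-\beta)\lambda-\beta=\sqrt{\lambda(\lambda+2)(\lambda^2+\beta^2)}, \tag{23}$$

*with the branch that is positive for $\lambda>0$, has a solution with positive real part. Let $\lambda_*$ be one with the largest real part. For each $0<\lambda_0<\mathrm{Re}\,\lambda_*$ there are $\eta,c>0$ with the following property. If $\mu,h_x,h_y<\eta$, every $\eta$-smooth state has at least $c/(h_xh_y)$ eigenvalues with $\mathrm{Re}\,\lambda>\lambda_0$.*

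*(b) For any fixed $\alpha,\mu,\epsilon>0$, the same conclusion holds when $\beta,h_x,h_y<\eta$. In this case $\lambda_*$ is the largest homogeneous growth rate at $\beta=0$ among pump levels up to $P$.*

*Proof.* Take a sequence of such states with $\eta\to0$. All local limits have constant density, so Lemma 1 gives $\min(\rho,|\rho-g|)\to0$ uniformly for bounded $\mathbf z$. Since $\rho$ is continuous and $\rho(0)\ge1/C$, it follows that $\rho\to g_+$.

Evenness gives $\mathbf K=0$ at the origin. Hence $\nu\to\beta$ and $K^2=\beta(1-g)$, which is the outflowing state of Ref. [9]. By Lemma 2, it remains to show that $\Phi$ cannot be continued to $\mathrm{Re}\,\lambda>\lambda_0$.

In case (a), $\rho=1-z^2$, and by rotational invariance we may take $\mathbf K=\sqrt\beta\,\mathbf z$. Insert Eq. (7) into Eq. (20) and substitute

$$\mathbf z=\frac{\mathbf t}{\sqrt{1+t^2}},\qquad \mathbf k=\frac{\mathbf v}{\sqrt{1+t^2}}.$$

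The Jacobian $(1+t^2)^{-3}$ cancels the factor produced by the denominator, leaving

$$\Phi'''\doteq\frac{1}{2\pi^2}\sum_\pm\int d^2v\int\frac{d^2t}{\big[\lambda t^2+2i\sqrt\beta\,\mathbf t\cdot\mathbf v+\lambda-F_\pm(v^2)\big]^3}.$$

For large real $\lambda$, the identity $X^{-3}=\frac12\int_0^\infty\xi^2e^{-\xi X}d\xi$ makes the $\mathbf t$ integral Gaussian. With $\tau=\beta/\lambda$ and $s=v^2$,

$$\Phi'''\doteq\frac{\mathcal I}{4\lambda},\qquad \mathcal I=\int_0^\infty ds\sum_\pm\frac1{[\lambda+\tau s-F_\pm(s)]^2}. \tag{24}$$

The integrand equals $-\partial_\lambda^2\ln(a_2s^2+2a_1s+a_0)$, with the derivative taken at fixed $\tau$. Here

$$a_2=1+\tau^2,\qquad a_1=\tau(\lambda+1)-\delta,\qquad a_0=\lambda(\lambda+2).$$

Put $E=\lambda+1+\tau\delta$ and $Q=a_0a_2-a_1^2=E^2-(1+\delta^2)a_2$. We use

$$\int_0^\infty\frac{ds}{a_2s^2+2a_1s+a_0}=\frac{\vartheta}{\sqrt Q},\qquad \cos\vartheta=W\equiv\frac{a_1}{\sqrt{a_0a_2}},$$

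and obtain

$$\mathcal I=\frac{2(1+\delta^2)\,\vartheta}{Q^{3/2}}+\frac{2\tau(\lambda+1)}{a_0a_2}-\frac{2E(a_1E-\tau Q)}{a_0a_2^2Q}. \tag{25}$$

Neither $a_0$ nor $a_2$ vanishes for $\mathrm{Re}\,\lambda>0$, so $W$ is holomorphic there. Equation (23) is the condition $W=-1$.

Continue Eq. (25) to $\lambda_*$ along a path in $\mathrm{Re}\,\lambda>\lambda_0$ that avoids the other zeros of $Q$. On every sheet, $\vartheta$ tends to an odd multiple of $\pi$. The first term diverges as $Q^{-3/2}$, while the others are $O(Q^{-1})$. Thus $\Phi$ cannot be continued to that half-plane.

To see that $\lambda_*$ exists, square Eq. (23):

$$\lambda^4+2\lambda^3+(2\delta\beta-\delta^2)\lambda^2+2\delta\beta\lambda-\beta^2=0. \tag{26}$$

At $\beta=0$, the root $\sqrt{1+\delta^2}-1$ has $W=-1$. Follow this root continuously as $\beta$ increases at fixed $\delta$. For $\beta>0$, zero is not a root. A root $i\Omega$ requires $\Omega^2=\delta\beta$ and $\beta=\delta^3/(1+\delta^2)$. Throughout the range (22), the root therefore stays in the right half-plane, and it keeps $W=-1$ by continuity.

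In case (b), the limit has $\beta=0$ and $\mathbf K=0$. By the Routh-Hurwitz criterion, the cubic obtained from Eq. (6) has at most one root $\lambda_+(\mathbf z,\mathbf k)$ with positive real part, and this root is real. Up to a function holomorphic in $\mathrm{Re}\,\lambda>\lambda_0$,

$$\Phi'=\int_{\lambda_+>\lambda_0}\frac{d^2z\,d^2k}{(2\pi)^2}\frac1{\lambda-\lambda_+}.$$

This is the Cauchy transform of a nonzero positive measure on $(\lambda_0,\lambda_*]$, so it is not holomorphic in that half-plane. ∎

The guaranteed number of unstable modes is proportional to $\mu^2s_xs_y\propto\sigma^2\sqrt{m_xm_y}$. Equation (24) shows that the outflow enters through the replacement $\lambda\to\lambda+\beta s/\lambda$ in the homogeneous dispersion relation.

For the material parameters of Ref. [14], the right side of Eq. (22) is $0.39$, so the condition is met. Equation (23) gives $\lambda_*\approx0.27$, compared with the homogeneous rate $0.34$, both in units of $\gamma_c\mu/2$. The condition (22) is sufficient for instability, and $\mathrm{Re}\,\lambda_*$ is an asymptotic lower bound on the growth rate. We do not claim that either is sharp.

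## VII. Conclusions

We have given an analytical account of stripe formation in a Gaussian-pumped polariton condensate with unequal effective masses. Near threshold and in the parameter range of Theorem 1(a), the full condensate-reservoir equations have no small single-humped stationary state above a mass ratio of order $(P/P_1-1)^{-2}$. The envelope equation extends this to the loss of stable single-humped states throughout the range (17) and yields the scaling law (21). For wide pumps, Eqs. (22) and (23) give an instability criterion and a growth-rate bound that include the outflow.

The transition near threshold is governed by the way the frequency of the transverse mode changes with density. Gain guiding lowers this frequency, reverses the current along the heavy axis, and forces density oscillations. The homogeneous Bogoliubov spectrum does not contain this effect, and it predicts neither the scaling of the critical ratio nor its existence without interactions.

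Several questions remain open. We have not computed the constant $\mathcal M$. The stability statements behind Eq. (21) concern the envelope equation, whose time-dependent form rests on a multiple-scale expansion. Our explicit criteria also do not reach the power $8.29P_{\rm th}$ simulated in Ref. [14], although Lemma 2 applies at any power and its integral could be analyzed there. It would be interesting to derive from Eq. (10) the center-of-mass oscillations seen in those simulations.
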